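# A short proof of the first order Feynman–Kac formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Li and Thompson's formulas for the gradient of a Feynman–Kac semigroup and, on a manifold with a pole, of its kernel. The main semigroup formula is Kac's moment expansion read over the dual numbers, so its proof never uses the equation with a potential. The kernel formulas then follow from one supersolution inequality, which also removes one of the original hypotheses.

## 1. Statements

Let $M$ be a complete connected Riemannian manifold of dimension $n$, let $h\in C^\infty(M)$, and put $L=\frac12\Delta+\nabla h$. We assume throughout that, for some $K\in\mathbb R$,
$$\operatorname{Ric}_h:=\operatorname{Ric}-2\operatorname{Hess}h\ \ge\ K .$$
Let $x_s$ be the $L$-diffusion from $x_0$, obtained by projecting the horizontal diffusion $u_s$ on the orthonormal frame bundle driven by a Brownian motion $B$. For $v\in T_{x_0}M$, let $v_s=W_s(v)$ be the damped parallel transport, so that $\frac{D}{ds}v_s=-\frac12\operatorname{Ric}_h^\sharp v_s$ and $v_0=v$. For bounded Borel functions $V$ and $f$, put
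$$N_t=\int_0^t\langle v_s,u_s\,dB_s\rangle,\qquad \mathbb V_t=e^{-\int_0^tV(x_s)ds},\qquad P_t^Vf(x_0)=\mathbf E[\mathbb V_tf(x_t)],\qquad P_t=P^0_t .$$
We write $BC^1$ for the bounded $C^1$ functions with bounded differential. Fix $T>0$.

**Theorem 1** ([LT, Theorems 2.5 and 2.2]). *Let $V$ and $f$ be bounded and Borel. Then $P_T^Vf\in BC^1$. If $V\in BC^1$, then for $0<t\le T$,*
$$dP_T^Vf(v)=\frac1t\,\mathbf E\Big[\mathbb V_Tf(x_T)\Big(N_t-\int_0^t(t-s)\,dV(v_s)\,ds\Big)\Big].\tag{1}$$
*Without any regularity of $V$,*
$$dP_T^Vf(v)=\mathbf E\Big[f(x_T)\Big(\frac{N_T}T-\int_0^TV(x_s)\frac{\mathbb V_T}{\mathbb V_s}\frac{N_s}s\,ds\Big)\Big].\tag{2}$$

Now suppose that $y_0$ is a pole, meaning that $\exp_{y_0}$ is a diffeomorphism. Let $J$ be its Jacobian determinant, viewed as a function on $M$, and let $r=d(\cdot,y_0)$. Set
$$G_t=(2\pi t)^{-n/2}e^{-r^2/2t},\qquad k_t=J^{-1/2}G_t,\qquad \Phi^h=\tfrac12J^{1/2}\Delta J^{-1/2}-\tfrac12\Delta h-\tfrac12|\nabla h|^2,$$
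and put $\psi_s=e^{h(y_0)-h}k_{T-s}$. The *semi-classical bridge* $\tilde x_s$ is the diffusion from $x_0$ with generator
$$\tfrac12\Delta+\nabla\log k_{T-s}=L+\nabla\log\psi_s .$$
Let $\tilde u$ be its horizontal lift, driven by $B$, and put
$$d\tilde B_s=dB_s+\tilde u_s^{-1}\nabla\log\psi_s(\tilde x_s)\,ds,\qquad \Gamma_t=\psi_0(x_0)\exp\int_0^t\Phi^h(\tilde x_s)\,ds .$$
A tilde over a functional of $(u,B)$ denotes the same functional of $(\tilde u,\tilde B)$. For example, $\tilde N_t=\int_0^t\langle\tilde v_s,\tilde u_s\,d\tilde B_s\rangle$.

For bounded Hölder continuous $V$, let $p_t^V(x,y)$ be the fundamental solution, that is, the continuous kernel of $P_t^V$ with respect to Riemannian volume.

**Theorem 2** ([LT, Theorems 3.3 and 3.4]). *Let $y_0$ be a pole and let $V$ be bounded and Hölder continuous. Then*
$$p_T^V(x_0,y_0)=\mathbf E[\Gamma_T\tilde{\mathbb V}_T],\tag{3}$$
$$dp_T^V(\cdot,y_0)(v)=\mathbf E\Big[\Gamma_T\Big(\frac{\tilde N_T}T-\int_0^TV(\tilde x_s)\frac{\tilde{\mathbb V}_T}{\tilde{\mathbb V}_s}\frac{\tilde N_s}s\,ds\Big)\Big].\tag{4}$$
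*If $V\in BC^1$, then also*
$$dp_T^V(\cdot,y_0)(v)=\frac1T\,\mathbf E\Big[\Gamma_T\tilde{\mathbb V}_T\Big(\tilde N_T-\int_0^T(T-s)\,dV(\tilde v_s)\,ds\Big)\Big].\tag{5}$$
*All three expectations converge absolutely.*

Dividing (4) and (5) by (3) gives the formulas for $d\log p_T^V$. Formulas (2) and (4) correct misprints in [LT], as explained in Section 5.

## 2. Previous proofs, and what is new

For $V=0$, formula (1) goes back to Bismut [Bi]. Elworthy and Li [EL1] obtained it with a potential, under different hypotheses, by differentiating a stochastic flow. Formula (3) goes back to Elworthy and Truman [ET].

Li and Thompson prove (1) by differentiating the equation $\partial_tu=(L-V)u$ and applying Itô's formula to $du$. This needs three space derivatives of $P_t^Vf$, a prior bound on its gradient, and a final approximation of $V$ and $f$. They also quote the commutation of $d$ with the heat semigroup.

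The most direct proof I know of is Thompson's [Th], which follows Thalmaier's local martingale method [Ta]. It too differentiates the equation, so it takes $V$ smooth or assumes $P^Vf\in C^{1,3}$. It reaches (1) through a formula localised by random Cameron–Martin paths, followed by local and then global gradient estimates. Cheng and Lin [CL] recently used the same scheme on manifolds with boundary. These two papers also cover non-gradient drifts and unbounded potentials, which Theorem 1 does not.

For (4) and (5), the only proof I know of is in [LT], and it assumes that $\Phi^h$ is bounded above. Li's second order extension [Li] imposes growth conditions on $\Phi^h$, $\nabla h$ and $\nabla\log J$.

The contributions of this note are as follows.

1. **The potential is handled by algebra.** Formula (1) follows from the case $V=0$ and the Leibniz rule. There is no regularity theory for $L-V$, no Itô calculus involving $V$, no approximation of $V$, and no random localisation.
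2. **One inequality, (12), controls the passage to the kernel.** No bound on $\Phi^h$ is needed, and no heat kernel estimate or Bessel bridge computation is used.

The remaining ingredients are known, and I prove them so that no work is hidden. Lemma 3 is Bakry's [Ba], proved here by the usual $L^2$ cut-off argument. The martingale in Lemma 4 is that of [EL1, Ta]. Iterating it is close to the induction by which Elworthy and Li [EL2] derive Driver's integration by parts formula. The series (8) is Kac's [K], and dual numbers are a standard device in automatic differentiation. The derivation of (2) from Duhamel's formula is that of [LT], as is the use of Girsanov's theorem with a cut-off Gaussian.

### Standard facts used

Besides basic stochastic calculus, we use Bochner's identity
$$dLg=\big(\tfrac12\operatorname{tr}\nabla^2+\nabla_{\nabla h}\big)dg-\tfrac12\,dg\circ\operatorname{Ric}_h^\sharp$$
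and the following facts. The first two hold for the minimal heat semigroup on any weighted manifold; see [G]. Here $\mu=e^{2h}\,d\mathrm{vol}$.

* **(F1)** For bounded Borel $g$, the function $P_tg$ is a smooth solution of $\partial_tu=Lu$ for $t>0$. If $g_j\to g$ boundedly and pointwise, then $dP_tg_j\to dP_tg$ pointwise.
* **(F2)** For $g\in C_c^\infty$, the function $P_tg$ is smooth up to $t=0$, and $\|dP_tg\|_{L^2(\mu)}\le\|dg\|_{L^2(\mu)}$.
* **(F3)** By completeness, there are $\eta_j\in C_c^\infty$ with $0\le\eta_j\le1$, $\eta_j\to1$ and $\|d\eta_j\|_\infty\to0$.

We take $|v|\le1$. Constants $C$ may depend on the data and on $T$, but not on other time variables, and in Section 3 not on $x_0$. Since $|v_s|\le e^{-Ks/2}$, the Burkholder–Davis–Gundy inequality gives
$$\|N_b-N_a\|_{L^q}\le C_q\sqrt{b-a}\qquad(0\le a\le b\le T,\ 1\le q<\infty).\tag{6}$$

## 3. Proof of Theorem 1

**Lemma 3.** *For $g\in C_c^\infty$ we have $\|dP_tg\|_\infty\le e^{-Kt/2}\|dg\|_\infty$. The $L$-diffusion does not explode.*

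*Proof.* Put $\alpha=e^{Kt/2}dP_tg$ and $w=(1+|\alpha|^2)^{1/2}$. Bochner's identity gives $(\partial_t-L)w^2\le-|\nabla\alpha|^2\le-|\nabla w|^2$, hence $\partial_tw\le Lw$. The function $z=(w-\max w|_{t=0})_+$ vanishes at $t=0$, and $z\le|\alpha|$. Integration by parts gives
$$\frac d{dt}\int\eta_j^2z^2\,d\mu\le-\int\langle\nabla(\eta_j^2z),\nabla z\rangle\,d\mu\le\int z^2|\nabla\eta_j|^2\,d\mu .$$
By (F2) and (F3), the right side tends to $0$ locally uniformly in $t$. So $z=0$, which is the stated bound. Applying it to $\eta_j$ gives $dP_t1=0$. Hence $\partial_tP_t1=LP_t1=0$, and $P_t1=1$. ∎

We now work over the dual numbers $\mathbb R[\varepsilon]$, where $\varepsilon^2=0$. Fix $t\in(0,T]$ and define
$$[g]_s=g(x_s)+\varepsilon\,(1-s/t)_+\,dg(v_s),\qquad \Lambda_s=1+\varepsilon\,N_{s\wedge t}/t .$$
For $s\ge t$ we have $[g]_s=g(x_s)$, which makes sense for any Borel $g$. The Leibniz rule says that
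$$[g]_s\,[g']_s=[gg']_s .$$
The next lemma says that, under the weight $\Lambda$, these brackets obey the Markov property.

**Lemma 4.** *Let $0\le a<b\le T$. Suppose that $g\in BC^1$, or that $g$ is bounded Borel and $b\ge t$. Then*
$$\mathbf E\big[\Lambda_T[g]_b\,\big|\,\mathcal F_a\big]=\Lambda_a\,[P_{b-a}g]_a .$$

*Proof.* Since $\Lambda$ is a martingale, we may replace $\Lambda_T$ by $\Lambda_b$. First let $g\in C_c^\infty$ and put $g_s=P_{b-s}g$. By Itô's formula and Bochner's identity, $X_s=g_s(x_s)$ and $Y_s=dg_s(v_s)$ are local martingales on $[0,b]$, and $d\langle X,N\rangle_s=Y_s\,ds$. Both are bounded, the second by Lemma 3. In
$$\Lambda_s[g_s]_s=X_s+\varepsilon\big((1-s/t)_+Y_s+X_sN_{s\wedge t}/t\big),$$
the two drifts $\mp\mathbf 1_{s<t}Y_s/t$ cancel. This process is dominated by $C(1+\sup_{s\le T}|N_s|)$, so it is a martingale. This proves the identity for $g\in C_c^\infty$.

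For $g\in BC^1$, cutting off by $\eta_j$ and mollifying gives functions in $C_c^\infty$ that converge to $g$, together with their differentials, boundedly and pointwise. Both sides converge, by dominated convergence and (F1). If $b\ge t$, the left side does not involve $dg$, so (F1) and the monotone class theorem extend the identity to bounded Borel $g$. ∎

The case $a=0$, $b=t$ is Bismut's formula. With (6), it gives for every bounded Borel $g$ and every $t\in(0,T]$
$$dP_tg(v)=\tfrac1t\,\mathbf E[g(x_t)N_t],\qquad \|dP_tg\|_\infty\le Ct^{-1/2}\|g\|_\infty .\tag{7}$$

**Kac's expansion.** Let $\Sigma_m=\{\mathbf s:0<s_1<\dots<s_m<T\}$. Expanding the exponential $\mathbb V_T$ and using the Markov property gives
$$P_T^Vf=\sum_{m\ge0}(-1)^m\int_{\Sigma_m}F_{\mathbf s}\,d\mathbf s,\qquad F_{\mathbf s}=P_{s_1}VP_{s_2-s_1}V\cdots VP_{T-s_m}f,\tag{8}$$
where the term $m=0$ is $P_Tf$. By (7), $\|dF_{\mathbf s}\|_\infty\le Cs_1^{-1/2}\|V\|_\infty^m\|f\|_\infty$. The integral of this bound over $\Sigma_m$ is at most $C^m/(m-1)!$. So $P_T^Vf\in BC^1$, and (8) may be differentiated under the sum and the integrals.

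**Proof of (1).** Let $V\in BC^1$. Condition successively at the times $s_m,\dots,s_1,0$, using Lemma 4 and the Leibniz rule. The intermediate functions lie in $BC^1$ by (7), and we obtain
$$\mathbf E\big[\Lambda_T\,[V]_{s_1}\cdots[V]_{s_m}\,f(x_T)\big]=[F_{\mathbf s}]_0 .$$
Multiply by $(-1)^m$, integrate over $\Sigma_m$ and sum. Since $[V]_s$ is bounded, the result is
$$\mathbf E\Big[\Lambda_T\exp\Big(-\int_0^T[V]_s\,ds\Big)f(x_T)\Big]=[P_T^Vf]_0 .$$
As $e^{-a-\varepsilon b}=e^{-a}(1-\varepsilon b)$, the coefficient of $\varepsilon$ in this identity is (1). ∎

**Proof of (2).** Grouping the terms of (8) by $s=s_1$ gives Duhamel's formula
$$P_T^Vf=P_Tf-\int_0^TP_s(VP^V_{T-s}f)\,ds .$$
Differentiate using (7), and substitute $P^V_{T-s}f(x_s)=\mathbf E[f(x_T)\mathbb V_T/\mathbb V_s\,|\,\mathcal F_s]$. ∎

## 4. Proof of Theorem 2

We use the polar coordinate identity
$$\tfrac12\Delta r^2=n+\langle r\nabla r,\nabla\log J\rangle .\tag{9}$$

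**Step 1. The bridge reaches the pole.** By (9), the generator of the bridge sends $r^2$ to $n-2r^2/(T-s)$. Hence
$$r^2(\tilde x_s)(T-s)^{-1/2}+2n(T-s)^{1/2}$$
is a nonnegative local supermartingale, and so its paths are almost surely bounded. Thus the bridge does not explode and, almost surely,
$$r(\tilde x_s)=O\big((T-s)^{1/4}\big),\qquad |\nabla\log\psi_s|(\tilde x_s)=O\big((T-s)^{-3/4}\big).$$
Therefore $\tilde x$, $\Gamma$ and $\tilde N$ extend continuously to $[0,T]$, with $\tilde x_T=y_0$. Also $\int_0^T|\tilde N_s|\,ds/s<\infty$ almost surely, because the martingale part of $\tilde N$ satisfies (6) and its drift part is $O(s)$.

**Step 2. Change of measure.** For any positive $A\in C^2(M)$, the product rule and (9) give
$$\frac{(\partial_s+L)(AG_{T-s})}{AG_{T-s}}=\frac{LA}A-\frac{\langle r\nabla r,\ \frac12\nabla\log J+\nabla h+\nabla\log A\rangle}{T-s}.\tag{10}$$
For $A=e^{-h}J^{-1/2}$, the last term vanishes and $LA/A=\Phi^h$. So $(\partial_s+L)\psi_s=\Phi^h\psi_s$. By Itô's formula,
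$$\frac{\psi_t(x_t)}{\psi_0(x_0)}\exp\Big(-\int_0^t\Phi^h(x_s)\,ds\Big)$$
is therefore the stochastic exponential of $\int_0^t\langle\nabla\log\psi_s,u_s\,dB_s\rangle$.

Apply Girsanov's theorem up to the exit time from a large ball, and let the radius tend to infinity. Neither diffusion explodes, so for $t<T$,
$$\mathbf E[\psi_t(x_t)H]=\mathbf E[\Gamma_t\tilde H].\tag{11}$$
This holds for nonnegative functionals $H$ of $(u_s,B_s)_{s\le t}$, and hence whenever either side converges absolutely.

**Step 3. A supersolution.** Choose a smooth $\phi:M\to[0,1]$ that equals $1$ on $\{r\le1\}$ and $0$ on $\{r\ge2\}$. Put $f_s=\phi\psi_s$. Then
$$(\partial_s+L)f_s=\Phi^hf_s+\psi_sL\phi+\langle\nabla\phi,\nabla\psi_s\rangle\le c\,(1+f_s)$$
for some $c\ge0$. Indeed, $\Phi^h$ is bounded on $\{r\le2\}$, while $\psi_s$ and $\nabla\psi_s$ are bounded on $\{1\le r\le2\}$ uniformly in $s<T$. So $e^{-cs}(1+f_s(x_s))$ is a supermartingale, from any starting time and point. Consequently
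$$P_{t-s}f_t\le e^{cT}(1+f_s)\le C(T-s)^{-n/2}\qquad(0\le s\le t<T).\tag{12}$$

From now on $T/2<t<T$. Let $Q_t$ be the measure $f_t(x_t)\,d\mathbb P$, whose mass is bounded by (12). Put $D_t=\phi(\tilde x_t)\Gamma_t$, so that $Q_t[H]=\mathbf E[D_t\tilde H]$ by (11). Inequality (12) has two consequences.

*(i) The family $(D_t)$ is uniformly integrable.* For $R>\max(2,r(x_0))$, let $\sigma$ be the first time at which $r(x_s)=R$. On $\{\tilde\sigma>t\}$ we have $D_t\le C_R$. Since $f_s=0$ on $\{r=R\}$, the strong Markov property and (12) give
$$\mathbf E[D_t;\tilde\sigma\le t]=\mathbf E[P_{t-\sigma}f_t(x_\sigma);\sigma\le t]\le e^{cT}\,\mathbb P(\sigma\le T).$$
The right side is independent of $t$ and tends to $0$ as $R\to\infty$.

*(ii) For $s\le t$ we have $\|N_s\|_{L^2(Q_t)}\le C\sqrt s$.* Put $s_j=s(1-2^{-j})$ and $\xi_j=N_{s_j}-N_{s_{j-1}}$, so that $N_s=\sum_{j\ge1}\xi_j$. Since $T-s_j\ge2^{-j}T$, the Markov property, (12) and (6) give
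$$Q_t[\xi_j^{2n}]=\mathbf E\big[\xi_j^{2n}\,P_{t-s_j}f_t(x_{s_j})\big]\le C\,2^{jn/2}(2^{-j}s)^n .$$
Hence $\|\xi_j\|_{L^2(Q_t)}\le C\,2^{-j/4}\sqrt s$, and we sum over $j$.

**Step 4. The limit $t\uparrow T$.** Let $H_t$ be any one of the three weights
$$\mathbb V_t,\qquad \frac{N_t}t-\int_0^tV(x_s)\frac{\mathbb V_t}{\mathbb V_s}\frac{N_s}s\,ds,\qquad \frac{\mathbb V_t}t\Big(N_t-\int_0^t(t-s)\,dV(v_s)\,ds\Big),$$
the last only when $V\in BC^1$. We compute the limit of $Q_t[H_t]$ in two ways.

By (ii) and Minkowski's inequality, $\mathbf E[D_t\tilde H_t^2]=Q_t[H_t^2]\le C$. For any event $E$, the Cauchy–Schwarz inequality then gives
$$\mathbf E[D_t|\tilde H_t|;E]\le C\,\mathbf E[D_t;E]^{1/2}.$$
So $(D_t\tilde H_t)$ is uniformly integrable, by (i). By Step 1 it converges almost surely to $\Gamma_T\tilde H_T$. This limit is therefore integrable, and
$$Q_t[H_t]\longrightarrow\mathbf E[\Gamma_T\tilde H_T].$$
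For the three weights, these limits are the right sides of (3), (4) and (5).

On the other hand, $Q_t[H_t]$ equals $P_t^Vf_t(x_0)$ for the first weight. By Theorem 1, it equals $dP_t^Vf_t(v)$ for the other two. In normal coordinates at $y_0$, the measure $f_t\,d\mathrm{vol}$ is the centred Gaussian of variance $T-t$ multiplied by $\phi\,e^{h(y_0)-h}J^{1/2}$. This factor is continuous, has compact support, and equals $1$ at the origin. By continuity of the kernel, we have pointwise
$$P_t^Vf_t\to p_T^V(\cdot,y_0),\qquad g_t:=P^V_{t-T/2}f_t\to g:=p^V_{T/2}(\cdot,y_0).$$
The first limit proves (3).

By (12) with $s=T/2$, the functions $g_t$ are uniformly bounded. Since $P_t^Vf_t=P^V_{T/2}g_t$, it follows that $p_T^V(\cdot,y_0)=P^V_{T/2}g$. Dominated convergence in (2), applied at time $T/2$, now gives
$$dP_t^Vf_t(v)=dP^V_{T/2}g_t(v)\longrightarrow dP^V_{T/2}g(v)=dp_T^V(\cdot,y_0)(v).$$
This proves (4) and (5). ∎

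## 5. Comparison with the printed statements

**Misprints.** Formulas (1) and (5) are those of [LT]. For (1), note that Fubini's theorem turns the double integral written there into $\int_0^t(t-s)\,dV(v_s)\,ds$.

Formula (2) is printed in [LT] with a plus sign before the integral. To see that the sign must be minus, take $V\equiv\lambda$. By (7), $\mathbf E[f(x_T)N_s]/s=dP_Tf(v)$ for $0<s\le T$. The plus sign would thus give $(2-e^{-\lambda T})\,dP_Tf$, whereas the true value is $e^{-\lambda T}dP_Tf$.

The printed form of (4) has the same sign and an extra factor $\tilde{\mathbb V}_T$. For $M=\mathbb R^n$, $h=0$ and $V\equiv\lambda$, it gives $e^{-\lambda T}(2-e^{-\lambda T})\,dp_T^0$ instead of $e^{-\lambda T}dp_T^0$.

Our bridge is the one that [LT] define by its generator. The frame bundle equation at the start of their Section 3.1 carries a superfluous drift $\nabla h$.

**An additional drift in the zeroth order formula.** Following Watling, [LT, Theorem 3.3] also treats $L+Z$ for a $C^1$ vector field $Z$, assuming non-explosion in place of the curvature bound. Our proof of (3) used curvature only for non-explosion, and it covers this case as follows.

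Let $S(x)$ be the line integral of $Z$ along the geodesic from $x$ to $y_0$, so that $\langle r\nabla r,Z+\nabla S\rangle=0$. We take $S\in C^2$, as the statement in [LT] implicitly does. Give the bridge the extra drift $Z+\nabla S$, which does not affect $r^2$ in Step 1. Identity (10) holds for $L+Z$ with $\nabla h+Z$ in place of $\nabla h$, and its last term vanishes for $A=e^{S-h}J^{-1/2}$. The same proof then gives (3), with $\psi_s$ replaced by $e^S\psi_s$ and $\Phi^h$ replaced by
$$\frac{(L+Z)A}A=\Phi^h+\tfrac12|\nabla S|^2+\tfrac12\Delta S+\langle Z,\nabla S-\nabla h\rangle-\tfrac12\langle Z+\nabla S,\nabla\log J\rangle .$$
The last term is omitted in [LT]. It vanishes when $J$ is radial or $Z$ is a gradient.
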